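\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf On the distribution of the bulk rows in last passage percolation on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rows defined by Greene's variational formula for Brownian last passage percolation with $N$ lines on a torus. On a rectangle these rows are distributed exactly as GUE eigenvalues. On the torus we show that they solve a Toda lattice driven by independent Yule processes, and we use this equation to compute their fluctuations as $N\to\infty$. The global fluctuations are given by a Legendre series with independent standard Gaussian coefficients. A single bulk row is Gaussian, with the logarithmic variance of an eigenvalue of a $\beta$-ensemble, and every $\beta\in(0,\infty)$ occurs. Thus the agreement between rows and GUE eigenvalues is not universal in the bulk.
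\end{abstract}

\section{Introduction}\label{sec:intro}

By Greene's theorem \cite{Gr}, the first $k$ rows of the Young diagram of a word add up to the largest total length of $k$ disjoint increasing subsequences. Baik, Deift and Johansson proved that for a random permutation the first row \cite{BDJ1} and the second row \cite{BDJ2} fluctuate like the two largest eigenvalues of a GUE matrix. Every fixed row was then treated in \cite{Ok,BOO,Jo2}. The analogy continues into the bulk. Kerov's central limit theorem (see \cite{IO}) parallels Johansson's theorem for GUE \cite{Jo1}, and the pointwise theorem of Bogachev and Su \cite{BS} parallels that of Gustavsson \cite{Gu}. If the word is replaced by $N$ Brownian motions, which is the scaling limit of long words in $N$ letters, the analogy becomes an identity: the rows have the law of the GUE spectrum \cite{Ba,BJ,OY}.

A bulk eigenvalue of an $N\times N$ $\beta$-ensemble, centered and measured in units of the mean spacing, is asymptotically normal with variance
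\begin{equation}\label{beta}
\frac{\log N}{\beta\pi^2}.
\end{equation}
See \cite{Gu,LS,BMP}. The constant does not depend on the potential or on the position in the bulk, and for Wigner matrices it depends only on the symmetry class. It is natural to ask whether the value $\beta=2$ belongs in the same way to Greene's optimization problem, or only to the boundary conditions that make the problem determinantal. In this paper we keep the Brownian weights, make the boundary conditions periodic, and solve the resulting model. We find that $\beta$ varies continuously.

Let $B_i$, $i\in\Z/N$, be independent standard Brownian bridges on $[0,T]$, extended periodically. A \emph{$k$-family} is a piecewise constant function $t\mapsto I(t)$ with values in the $k$-element subsets of $\Z/N$, each jump of which replaces an element $i-1$ by an unoccupied element $i$. It describes $k$ disjoint increasing paths. Given a toll $y>0$, its weight is
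\[
\int\sum_{i\in I(t)}dB_i(t)\;-\;y\cdot\#\{\text{jumps from line $N$ to line $1$}\}.
\]
Define the Greene invariants per period, and the rows, by
\begin{equation}\label{defG}
G_k(y):=\lim_{n\to\infty}\frac1n\sup\{\text{weights of $k$-families on }[0,nT]\},
\qquad \lambda_k:=G_k-G_{k-1},
\end{equation}
with $G_0=G_N=0$. The limit exists by subadditivity. Each $G_k$ is convex and nonincreasing in $y$, and we will see that $\lambda_1\ge\dots\ge\lambda_N$. Set
\[
m_k(y):=-G_k'(y),\qquad \Phi_k(y):=\int_y^\infty(\lambda_k-\lambda_{k+1})\,dy'.
\]
Derivatives in $y$ are taken from the right. We write $Df_k=f_{k+1}-f_k$ and $\Delta f_k=f_{k+1}-2f_k+f_{k-1}$.

The first result describes the joint law of all the rows for finite $N$.

\begin{thm}\label{thm-1}
The areas
\[
A_{k,j}:=\int_0^\infty(\lambda_k-\lambda_{k+1})\,\mathbf 1\{m_k=j\}\,dy,\qquad 1\le k\le N-1,\quad j\ge1,
\]
are independent exponential variables, and $\E A_{k,j}=T/j$. Almost surely,
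\begin{equation}\label{toda}
\partial_y\Phi_k=\Delta G_k,\qquad
\Phi_k\in S_k(m_k),\qquad
S_k(m):=\Bigl[\sum_{1\le j<m}A_{k,j},\ \sum_{1\le j\le m}A_{k,j}\Bigr].
\end{equation}
Moreover $(G_k)$ is the only solution of \eqref{toda} by convex functions that tend to $\infty$ as $y\downarrow0$ and that vanish, together with the $\Phi_k$, for large $y$.
\end{thm}

In other words, $m_k=\mathcal Y_k(\Phi_k)$, where the $\mathcal Y_k$ are independent Yule processes of rate $1/T$ with their jumps filled in, and
\[
\Phi_k''=2\mathcal Y_k(\Phi_k)-\mathcal Y_{k-1}(\Phi_{k-1})-\mathcal Y_{k+1}(\Phi_{k+1}),
\qquad \mathcal Y_0=\mathcal Y_N=0.
\]
If $\mathcal Y_k(\Phi)$ is replaced by its mean $e^{\Phi/T}$, this is a Toda lattice.

For the asymptotics we take $T=N$ and $y=\tau N$. By Brownian scaling the choice of $T$ is no restriction.

\begin{thm}\label{thm-2}
Fix $\delta>0$. There is a constant $C$ such that, with probability $1-O(N^{-p})$ for every $p$, the bounds
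\[
\Bigl|\lambda_k(\tau N)-\frac{N-2k}{\tau}\Bigr|\le N^{10/11},\qquad
|\lambda_k(\tau N)-\E\lambda_k(\tau N)|\le(\log N)^C
\]
hold for all $\delta N\le k\le(1-\delta)N$ and $\delta\le\tau\le1/\delta$.
\end{thm}

The mean spacing of the rows is therefore $2/\tau$. The next two theorems are our main results.

\begin{thm}\label{thm-3}
Fix $\tau>0$ and let $k/N\to\kappa\in(0,1)$. Then
\[
\Var\lambda_k(\tau N)\sim\frac{\log N}{2\pi\sqrt{\kappa(1-\kappa)}},
\]
and $(\lambda_k-\E\lambda_k)/\sqrt{\Var\lambda_k}$ converges in distribution to a standard normal variable. In units of the mean spacing the variance is \eqref{beta}, with
\[
\beta=\frac{8\sqrt{\kappa(1-\kappa)}}{\pi\tau^2}.
\]
\end{thm}

\begin{thm}\label{thm-4}
Let $P_n$ be the Legendre polynomials, with $P_n(1)=1$. In the sense of finite dimensional distributions on $(0,1)\times(0,\infty)$,
\[
\frac{G_{\lfloor\kappa N\rfloor}(\tau N)-\E G_{\lfloor\kappa N\rfloor}(\tau N)}{N}
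\;\longrightarrow\;
W(\kappa,\tau):=\sum_{n\ge1}\zeta_n(\tau)\int_0^\kappa P_n(2s-1)\,ds .
\]
Here the $\zeta_n$ are independent centered Gaussian processes with
\[
\E\,\zeta_n(\tau)\zeta_n(\tau')=(n+1)t^n-nt^{n+1},\qquad t=\min(\tau/\tau',\tau'/\tau).
\]
\end{thm}

For fixed $\tau$, the rows thus fluctuate like $\sum_n\zeta_nP_n(2\kappa-1)$ with independent standard normal $\zeta_n$. This series replaces the trigonometric series in Kerov's theorem.

Periodic KPZ models have been studied extensively; see for example \cite{GuK,CGS,ACS}. Non-crossing polymers are considered in \cite{BL}, and two of them on a cylinder in \cite{DL}. These works do not give the fluctuations of a row whose index is proportional to the size of the system. The deterministic theory of Greene invariants and spectral curves in periodic geometry is developed in \cite{ILP,IMS}.

Several ideas in the proof come from elsewhere. That the areas of the holes of an amoeba are natural coordinates on spectral curves is due to Kenyon and Okounkov \cite{KO}, and the associated integrable system to Goncharov and Kenyon \cite{GK}. Our areas are action variables of the type found by Flaschka and McLaughlin \cite{FM}. McKean and Vaninsky \cite{MV} studied Gibbs measures in such variables. We use the factorization method for Lax equations \cite{RS}, the classical KMS identity \cite{GV}, and oscillation properties of cyclic systems as in \cite{MS}. The linearization of \eqref{toda} is related to that of the Monge--Amp\`ere equation in random matching \cite{CLPS,AST,GHO}. Apart from standard tools, the only result we import is the Harnack property of dimer spectral curves \cite{KOS}, which is stated in the Appendix.

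The paper is organized as follows. In Section \ref{sec:RHP} we pass to positive temperature and show, by means of a Riemann--Hilbert problem, that each area generates a periodic flow. In Section \ref{sec:law} we combine these flows with Gaussian integration by parts to prove Theorem \ref{thm-1}. Theorem \ref{thm-2} is proved in Section \ref{sec:rig}. Theorems \ref{thm-3} and \ref{thm-4} are proved in Section \ref{sec:asymp}, which ends with some remarks on the origin of the formulae. The Appendix contains the spectral properties of the transfer matrix.

\section{A Riemann--Hilbert problem (RHP)}\label{sec:RHP}

In this section and the next, $N$ is fixed and $T=1$. Let $\Omega$ be the Banach space of continuous loops $b:\R/\Z\to\R^N$ modulo constants. Put $q_i=e^{b_{i-1}-b_i}$ and
\[
U(t,z)=zq_1E_{1N}+\sum_{i=2}^Nq_iE_{i,i-1},\qquad
\partial_tY=UY,\quad Y(0)=I,\qquad M(z):=Y(1,z),
\]
where the $E_{ij}$ are the matrix units. Then $\det M=1$. A change in the representative of $b$ conjugates these matrices by a positive diagonal matrix. Unless we say otherwise, we take the representative for which all the integrals $\int_0^1q_i$ have a common value $\Theta$. By H\"older's inequality, $\Theta\ge1$.

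Let $\cM_L$ be the closure of $\{M:\Theta\le L\}$ under locally uniform convergence in $z$. It is compact, since $\|M(z)\|\le e^{CL(1+|z|)}$. Order the eigenvalues of $M(z)$ so that $|w_1|\ge\dots\ge|w_N|$, and write $z_k(s)=(-1)^ke^s$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem-spec}
Let $M\in\cM_L$ and $1\le k\le N-1$.

(i) For real $s$, the matrix $\wedge^kM(-z_k(s))$ is nonnegative and primitive. If $z\ne0$ is not on the ray $z_k(\R)$, then $|w_k|>|w_{k+1}|$.

(ii) The mean $u_k(s)$ of $\log|w_1\cdots w_k|$ over the circle $|z|=e^s$ is convex and $C^1$. Its derivative $\rho_k(s)$ increases from $0$ to $\infty$ and is continuous in $(s,M)$. Set $J_{k,j}=\{s:\rho_k(s)=j\}$, $j=0,1,\dots$. At $z=z_k(s)$, the eigenvalues $w_k,w_{k+1}$ are real if $s\in\bigcup_jJ_{k,j}$, and are non-real conjugates otherwise. The function $g_k(s):=\log|w_k/w_{k+1}|$ is positive exactly on the interiors of the $J_{k,j}$.

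(iii) Let $E_k(s)$ be the real invariant plane of $M(z_k(s))$ belonging to $w_k,w_{k+1}$. Its Pl\"ucker coordinates $p_{i,i+1}$, $1\le i<N$, are nonzero and have the same sign.
\end{lem}

For $v=(k,j)$ with $j\ge1$, define
\[
I_v:=\int_{J_v}g_k(s)\,ds .
\]
Let $\gamma$ be a thin clockwise loop around $J_v$ in the $s$-plane. We take it symmetric under conjugation, and crossing the real axis at points where $0<|\rho_k-j|<1$. Put $(w_+,w_-)=(w_k,w_{k+1})$ on its upper half, and $(w_+,w_-)=(w_{k+1},w_k)$ on its lower half. By Lemma \ref{lem-spec}, $w_\pm$ are simple eigenvalues and are holomorphic near $\gamma$. Let $P_\pm$ be their spectral projections. The sum $P=P_++P_-$ is holomorphic inside $\gamma$. Collapsing $\gamma$ onto $J_v$, we find
\begin{equation}\label{contour}
I_v=\frac12\oint_\gamma\log\frac{w_+}{w_-}\,ds .
\end{equation}
The same contour works for all nearby $M$, so $I_v$ is real analytic on $\Omega$.

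If $I_v>0$, let $s_v=I_v^{-1}\int_{J_v}sg_k\,ds$. This point is interior to $J_v$, and it is analytic by a formula like \eqref{contour}. Let $\psi$ be a real eigenvector for $w_k$ at $z_k(s_v)$. By Lemma \ref{lem-spec}(iii) we may define the angle
\[
\alpha_v:=\pi^{-1}\arg(\psi_1+i\psi_2)\in\R/\Z .
\]
Finally let $K=K_k$ be the value of $\log(w_1\cdots w_k)$ at $z=(-1)^{k-1}$. At that point $\wedge^kM\ge I+\Theta\mathsf J$ entrywise, where $\mathsf J$ is the irreducible adjacency matrix of the jumps of a $k$-family. Hence
\begin{equation}\label{KTheta}
e^K\ge1+\Theta .
\end{equation}

For a functional $F$ on $\Omega$, define $F^\sharp$ by $dF[h]=\int F^\sharp\cdot dh$, and set $\{F,H\}=dF[H^\sharp]$. This bracket is antisymmetric. For a matrix $Q$ commuting with $M(z)$, write $Q(t)=Y(t)QY(t)^{-1}$. It is periodic and satisfies $\partial_tQ=[U,Q]$. If $h$ is viewed as a diagonal matrix, then $dU[h]=[U,h]$. So for a simple eigenvalue $w$ with projection $Q$ we have $d\log w[h]=\int\tr(Q(t)[U,h])\,dt=\int\diag Q(t)\cdot dh$. In the same way,
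\begin{equation}\label{grad}
I_v^\sharp=\diag\oint_\gamma Q(t)\,ds,\quad Q:=\tfrac12(P_+-P_-),\qquad K^\sharp=\diag\Pi(t),
\end{equation}
where $\Pi$ is the projection belonging to $w_1,\dots,w_k$ at $z=(-1)^{k-1}$. By the Perron--Frobenius theorem, the diagonal entries of $\Pi$ lie in $[0,1]$.

Let $\mathsf T_tb=b(\cdot+t)$, and let $\partial_{\mathsf T}$ be the generator of these translations. Then $M(\mathsf T_tb)=Y(t)MY(t)^{-1}$.

Since $\cM_L$ is compact, finitely many contours suffice on $\{\Theta\le L\}$. On this set $I_v$, $K$, and $\alpha_v$ (where $I_v\ge\eps$) are therefore smooth functions, with bounded derivatives, of the restriction of $M$ to a fixed disc. Also $\|dY(t,z)[h]\|\le C_L\int\sum_iq_i|h|$ on that disc. Thus the following holds on $\{\Theta\le L\}$.

\medskip
\noindent(R) For each of these functionals $F$, both $\|\partial_tF^\sharp\|_\infty$ and $|\partial_{\mathsf T}F|$ are at most $Ce^{C\|b\|}$, and $dF$ is bounded. For $H=I_v$ or $K$, the map $b\mapsto H^\sharp$ is bounded in the uniform norm and has a bounded derivative.

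\begin{prop}\label{prop-flow}
For $H=I_{v'}$ or $H=K$, the equation $\dot b=H^\sharp$ defines a global flow on $\Omega$, which preserves the characteristic polynomial of $M$. Let $v=(k,j)$ and $I_v>0$.

(a) The flow of $I_{v'}$ has period $1$. In one period, $\alpha_v$ increases by $\pm\delta_{vv'}$.

(b) Along the loop $\mathsf T_tb$, $0\le t\le1$, the angle $\alpha_v$ increases by $\pm j$.

(c) Along the flow of $K_k$, $\alpha_v$ changes by at most $C(1+ue^{CK})$ in time $u$, where $C=C(N)$.

The signs in (a) and (b) do not depend on $b$.
\end{prop}

\begin{proof}
Suppose that $\partial_tQ=[U(t,z_0),Q]$, and let $Q_{\ge0}$ be the upper triangular part of $Q$, including the diagonal. Set
\begin{equation}\label{lax}
V=\frac{z_0}{z_0-z}\,Q-Q_{\ge0}.
\end{equation}
Write $U=U_0+zU_1$. The matrix $[U_1,Q]$ is upper triangular, $[U_1,Q_{>0}]=0$, and $[U_0,Q]_{\ge0}=[U_0,Q_{>0}]$. These identities give
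\[
\partial_tV-[U,V]=[U,\diag Q].
\]
The right hand side equals $\dot U$ when $\dot b=\diag Q$ and the representative of $b$ is not renormalized. By \eqref{grad}, both flows therefore have a Lax matrix $V$, given by \eqref{lax} or by its integral over $\gamma$. Let $X(u;t,z)$ solve $\partial_uX=VX$, $X(0)=I$. At flow time $u$ we have
\[
Y_u(t)=X(u;t)Y_0(t)X(u;0)^{-1}.
\]
So the flows are isospectral. By \eqref{KTheta} and (R) they are global.

(a) Let $\gamma$ be the contour for $v'=(k',j')$, now viewed in the $z$-plane. Then $V$ is a Cauchy integral plus a constant. It is real for real $z$, and $V_{\rm in}-V_{\rm out}=-2\pi iQ$ on $\gamma$. Since $X$ conjugates $Q$ at flow time $0$ to $Q$ at flow time $u$, it solves the RHP
\[
\begin{cases}
X\ \text{is analytic off $\gamma$, including at }\infty,\\
X_{\rm in}=X_{\rm out}\,e^{-2\pi iuQ}\quad\text{on }\gamma,\\
X|_{z=0}\ \text{is lower unipotent, and }X|_{z=\infty}\ \text{is upper triangular},
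\end{cases}
\]
with $Q$ taken at flow time $0$. For $u=1$ we get $X_{\rm in}e^{-\pi iP}=X_{\rm out}e^{-2\pi iP_+}=X_{\rm out}$ on $\gamma$. By Liouville's theorem, $X_{\rm out}=I$ and $X_{\rm in}=I-2P$. Hence $Y_1=Y_0$, and the flow has period $1$.

Now let $s\in J_v(b)$, where we allow $I_v=0$. In the coordinates $(\psi_1,\psi_2)$, the restriction of $X(u;0,z_k(s))$ to $E_k(s)$ is a path in $GL_2^+(\R)$ from $I$ to $\pm I$. Let $d(b,s)$ be its number of half turns. It does not depend on $\gamma$, and it is continuous in $(b,s)$. Indeed, if $k=k'$ then $z_k(s)$ is never on $\gamma$, while if $k\ne k'$ the jump matrix is the identity on $E_k(s)$. The set $\{(b,s):s\in J_v(b)\}$ is connected by Lemma \ref{lem-spec}(ii). So we may compute $d$ at $b=0$.

At $b=0$ the eigenvalues of $M$ are $e^\zeta$ with $\zeta^N=z$, and the eigenvectors are $(\zeta^{-i})_i$. The $k$-th pair corresponds to $\zeta_\pm=e^{s/N\pm i\pi k/N}$, and $\pi\rho_k=\operatorname{Im}\zeta_+$. Thus $Q$ is holomorphic inside $\gamma$, the flow is stationary, $X_{\rm out}=I$, and $X_{\rm in}=e^{-2\pi iuQ}$. The last matrix makes one half turn on the plane belonging to $v'$, and is the identity on the other eigenspaces. This proves (a).

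(b) A real eigenvector in $E_k(s)$, $s\in J_v(b)$, is transported by $Y(t)$. Its number of half turns is the rotation number of $Y$ on $E_k(s)$, which is an integer and is continuous on the same connected set. At $b=0$ it equals $\pm\operatorname{Im}\zeta_+/\pi=\pm j$.

(c) Let $z_0=(-1)^{k-1}$. Since $\wedge^kM(z_0)\ge I+\mathsf J$, a fixed power of this matrix has all entries at least $1$. So the ratios of the entries of its Perron vector are at most $e^{CK}$, and $\|\Pi\|\le Ce^{CK}$. The point $z_k(s_v)$ has the sign opposite to $z_0$. Hence \eqref{lax} gives $\|V\|\le Ce^{CK}$ there. Renormalizing the representative of $b$ adds only a bounded diagonal matrix to $V$.

The eigenvector satisfies $\dot\psi=V\psi$. During a time $ce^{-CK}$, the coordinate of $\psi$ that is initially largest in modulus does not vanish. So for some $i$ the pair $(\psi_i,\psi_{i+1})$ turns by less than $\pi$. By Lemma \ref{lem-spec}(iii), $\psi_{i+1}=0$ implies $\psi_i\psi_{i+2}<0$. Thus $(\psi_i,\psi_{i+1})$ and $(-\psi_{i+2},\psi_{i+1})$ never point in opposite directions, and the angles turned by consecutive pairs differ by at most $2\pi$. It follows that $\alpha_v$ changes by at most $C$ during this time.
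\end{proof}

\section{The law of the areas}\label{sec:law}

Fix an inverse temperature $\theta>0$ and let $b=\theta B$. The Fourier coefficients $x_n,y_n$ of $\partial_tb$, in the basis $\sqrt2\cos2\pi nt$, $\sqrt2\sin2\pi nt$, are independent $N(0,\theta^2I)$ vectors. In these coordinates
\[
\{F,H\}=\sum_n2\pi n\,(\partial_{x_n}F\cdot\partial_{y_n}H-\partial_{y_n}F\cdot\partial_{x_n}H),\qquad
\partial_{\mathsf T}=\sum_n2\pi n\,(y_n\cdot\partial_{x_n}-x_n\cdot\partial_{y_n}).
\]
Let $F$ be bounded, with $\partial_tF^\sharp$ and $\partial_{\mathsf T}F$ square integrable. For a smooth cylindrical $H$, Gaussian integration by parts gives $\E\{F,H\}=-\theta^{-2}\E[F\partial_{\mathsf T}H]$. The measure is translation invariant, so
\begin{equation}\label{kms}
\E\{F,H\}=\theta^{-2}\,\E[H\,\partial_{\mathsf T}F].
\end{equation}
By density, \eqref{kms} holds for every $H$ in the Gaussian Sobolev space $\mathbb D^{1,2}$. In particular it holds for bounded $C^1$ functionals with bounded derivative.

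\begin{prop}\label{prop-exp}
The variables $I_{k,j}$ are independent and exponential, with means $\theta^2/j$.
\end{prop}

\begin{proof}
The flows of Proposition \ref{prop-flow} preserve the measure. To see this, let $H_0$ be a smooth cylindrical function multiplied by a cutoff in $K$, and let $H_u$ be its composition with the flow. By (R), $H_u$ has a bounded derivative. Apply \eqref{kms} with $F$ equal to the Hamiltonian multiplied by a larger cutoff in $K$. Since $\partial_{\mathsf T}F=0$, we obtain $\partial_u\E H_u=0$.

Fix $v=(k,j)$ and further indices $v_2,\dots,v_r$, all distinct. Let $f\in C_c^\infty((0,\infty)\times\R^{r-1})$, let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
H=f(I_v,I_{v_2},\dots,I_{v_r})\,\chi(K_k/L).
\]
Choose a cutoff $\tilde H$, depending on $I_v$ and $K_k$, which equals $1$ near the support of $H$ and vanishes when $I_v$ is small. Apply \eqref{kms} to the pair $e^{2\pi i\alpha_v}\tilde H$, $e^{-2\pi i\alpha_v}H$. This gives $\E\{\alpha_v,H\}=\theta^{-2}\E[H\partial_{\mathsf T}\alpha_v]$. Averaging over translations and using Proposition \ref{prop-flow}(b), we get
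\[
\E\{\alpha_v,H\}=\pm j\theta^{-2}\,\E H .
\]
Expand the left hand side by the chain rule. The coefficients of the brackets are invariant under all the flows. So inside the expectation we may replace $\{\alpha_v,I_{v'}\}$ and $\{\alpha_v,K\}$ by their averages over unit time along the respective flows. Parts (a) and (c) of Proposition \ref{prop-flow} then give
\[
\pm\E[\chi\,\partial_1f]+O(L^{-1}\E e^{CK})=\pm j\theta^{-2}\E[\chi f].
\]
Since $K^\sharp$ is bounded, $K$ has Gaussian tails. Letting $L\to\infty$, we obtain $\E\partial_1f=\pm j\theta^{-2}\E f$. On $\{I_v>0\}$ the joint law of $(I_v,I_{v_2},\dots,I_{v_r})$ is therefore the product of $e^{\mp jx/\theta^2}dx$ and a measure in the other variables. Only the decaying exponential is possible.

It remains to show that $\Prob(I_v=0)=0$. A nonzero real analytic functional vanishes on a set of Gaussian measure zero, so it suffices to find one $b$ with $I_v>0$. Take $b=\eps h$, where $h_i(t)=\cos2\pi(jt-ki/N)$, and take $s$ near the point $J_v(0)$. In the conjugate basis obtained by perturbing $(\zeta_\pm^{-i})_i$, the restriction of $M$ to $E_k(s)$ has the form
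$\bigl(\begin{smallmatrix}a&\bar c\\c&\bar a\end{smallmatrix}\bigr)$ with $a=e^{\zeta_+}+O(\eps)$. At the point $J_v(0)$, the coefficient of $\eps$ in $c$ is a nonzero multiple of
\[
\int_0^1\sum_lh_l(t)\,e^{2\pi i(jt-kl/N)}\,dt\ne0 .
\]
The imaginary part of $a$ vanishes at a nearby $s$. There the eigenvalues $a\pm|c|$ are real and distinct, so $I_v>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By scaling we may take $T=1$. Approximate $B$ uniformly by smooth loops. This shows that the largest weight, before tolls, of a family on $[0,1]$ with $j$ windings is $o(j)$. Hence $G_k(y)$ is finite, and it is the maximal cycle mean of the finite matrix of optimal weights over one period.

A closed family with $j$ windings has $Nj$ jumps. Therefore, for general $T$ as well,
\begin{equation}\label{ystar}
G_k(y)=0\quad\text{for }y\ge2N\max_{i,t}|B_i(t)| .
\end{equation}
Without tolls, a family can move between any two subsets at arbitrarily small cost. Since Brownian paths have infinite variation, $G_k(0+)=\infty$ for $1\le k\le N-1$.

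Use the representative $b=\theta B$. The entries of $\wedge^kM((-1)^{k-1}e^{-\theta y})$ are the integrals of $e^{\theta\cdot\text{weight}}$ over families with given endpoints, with respect to Lebesgue measure on the jump times. The total mass of this measure is finite. By Laplace's method, $\theta^{-1}$ times the logarithm of the Perron root tends to $G_k(y)$ as $\theta\to\infty$.

For all but countably many $y$, each of the series $\tr\wedge^kM(z)$ is dominated on $|z|=e^{-\theta y}$ by a single power of $z$. So $\theta^{-1}\log|\tr\wedge^kM|$ converges uniformly on this circle to a constant. By the Newton polygon of the characteristic polynomial, $\theta^{-1}\log|w_1\cdots w_k|$ converges uniformly to the concave majorant, in $k$, of these constants. This majorant must equal $G_k(y)$. Thus $G_k$ is concave in $k$, and for almost every $y$,
\[
\theta^{-1}u_k(-\theta y)\to G_k(y),\qquad
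\rho_k(-\theta y)\to m_k(y),\qquad
\theta^{-1}g_k(-\theta y)\to-\Delta G_k(y).
\]
The second limit follows from convexity. The third is locally bounded, because $g_k$ is at most twice the logarithm of the Perron root.

If $\Delta G_k(y)<0$, then for large $\theta$ the number $\rho_k(-\theta y)$ is an integer, and hence equals $m_k(y)$. For $j\ge1$ the sets $\{y:\rho_k(-\theta y)=j\}$ stay in a compact subset of $(0,\infty)$. By dominated convergence, $\theta^{-2}I_{k,j}\to A_{k,j}$, and Proposition \ref{prop-exp} gives the law of the areas. We have also shown that $\Delta G_k=0$ almost everywhere on $\{m_k\notin\Z\}$. If $m_k(y)=0$, then $G_k(y)=0$, and all the $G_l(y)$ vanish because they are nonnegative and concave in $l$. This proves \eqref{toda}.

Suppose that $\partial_y\tilde\Phi=\Delta\tilde G$ and $\tilde m=-\partial_y\tilde G$. Multiply the difference of the two equations by $\varphi=(G-\tilde G)_+$ and integrate by parts. If there are no boundary terms, we obtain
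\begin{equation}\label{energy}
\sum_k\int|D\varphi|^2\,dy\le-\sum_k\int_{\{\varphi>0\}}(\Phi-\tilde\Phi)(m-\tilde m)\,dy .
\end{equation}
Now let $\tilde G$ be a second solution of \eqref{toda}, translated to the right by $h>0$. Then $\varphi$ has compact support in $(h,\infty)$. The right hand side of \eqref{energy} is nonpositive because $S_k$ is monotone, so $\varphi=0$. Letting $h\to0$ and exchanging the two solutions proves uniqueness.
\end{proof}

\section{Asymptotics: limit shape and rigidity}\label{sec:rig}

From now on $T=N$. We write $x=(k,y)$, $\nabla=(D,\partial_y)$ and $\langle f,g\rangle=\sum_k\int fg\,dy$. Define
\[
G^0=\frac{Nk(N-k)}y,\qquad m^0=-\partial_yG^0,\qquad
\sigma=\frac N{m^0}=\frac{y^2}{k(N-k)},\qquad
\cL=\Delta+\partial_y\sigma\partial_y .
\]
Then $\partial_y(N\log m^0)=\Delta G^0=-2N/y$. Put
\[
r=G-G^0,\qquad \bar r=\E r,\qquad w=G-\E G,\qquad \bar m=\E m,\qquad n=m-\bar m=-\partial_yw .
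\]
Let $\cR_\delta=\{\delta N\le k\le(1-\delta)N,\ \delta N\le y\le N/\delta\}$. Estimates ``in the bulk'' hold in each $\cR_\delta$, for large $N$, with constants depending on $\delta$. The letter $\Lambda$ denotes a fixed power of $\log N$, whose exponent may grow from line to line. We set $\eta=1/11$.

Let $\xi_{k,j}=A_{k,j}-N/j$ and $\eps_k(m)=-\sum_{j>m}\xi_{k,j}$. Subtract the constant $\sum_j\xi_{k,j}+N\gamma_{\rm Euler}$ from $\Phi_k$ and from $S_k$. Then for $m\ge1$ and $\Phi\in S_k(m)$,
\[
\Phi=N\log m+\eps_k(m)+O(N/m+A_{k,\lfloor m\rfloor}).
\]
By Bernstein's inequality and a union bound, there is an event $\cG$ with $\Prob(\cG^c)\le e^{-\log^4N}$ on which $\max|B_i|\le\Lambda\sqrt N$ and, for all $k$, $\Phi\in S_k(m)$ and $\Phi'\in S_k(m')$,
\begin{align}
|\Phi-N\log(m\vee1)|&\le N\Lambda\,(m\vee1)^{-1/3},\label{G1}\\
|\Phi-\Phi'-N\log(m/m')|&\le\Lambda(1+|m-m'|)^{1/2}\quad\text{if }\tfrac N{\log N}\le m,m'\le N\log N.\label{G2}
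\end{align}
As a function of the noise, $G_k$ is Lipschitz with constant $(N\min(k,N-k))^{1/2}$. For $k>N/2$ one sees this by passing to complementary subsets. Gaussian concentration gives
\begin{equation}\label{conc}
\|w_k(y)\|_p\le C\sqrt{pN\min(k,N-k)},
\end{equation}
where $\|\cdot\|_p$ is the norm in $L^p(\Prob)$.

\begin{lem}\label{lem-lln}
On $\cG$ we have $|\nabla r|\le\Lambda N^{9/10}\le N^{1-\eta}$ in the bulk.
\end{lem}

\begin{proof}
For all $\tilde m>0$ and $\Phi\in S_k(m)$,
\begin{equation}\label{mono}
(\Phi-N\log\tilde m)(m-\tilde m)\ge-N\Lambda(1+\tilde m)^{1/3}.
\end{equation}
Indeed, by \eqref{G1} and the monotonicity of $S_k$, the product can be negative only if $|m-\tilde m|\le\Lambda(1+\tilde m)^{2/3}$. If it is negative and $\tilde m\ge1$, the first factor is at most $N\Lambda\tilde m^{-1/3}$ in modulus. If $\tilde m<1$, \eqref{mono} follows directly from \eqref{G1}.

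By \eqref{ystar}, $m=0$ for $y\ge y_*=\Lambda N^{3/2}$. There the left hand side of \eqref{mono} is at least $-N\tilde m(\Lambda+|\log\tilde m|)$.

Apply \eqref{energy} to $(G-G^0(\cdot-h))_+$ on $y>h$, and to $(G^0(\cdot+h)-G)_+$, with $N\log m^0$ in the role of $\tilde\Phi$. Both functions vanish near the left endpoint, and the boundary term at $\infty$ is zero. Since $m^0\le N^3/y^2$, the right hand sides are at most
\[
N^2\Lambda\,\bigl(y_*+Ny_*^{1/3}+N^3/y_*\bigr)\le\Lambda N^{7/2}.
\]
Let $h\to0$. Using $r_0=0$ and the Cauchy--Schwarz inequality, we get $\int r_k^2\,dy\le\Lambda N^{9/2}$ for every $k$.

In the bulk, $\partial_y^2r\ge-C$. So if $|\partial_yr_k|\ge u$ at some point, with $u\le cN$, then $\partial_yr_k$ keeps its sign and has modulus at least $u/2$ on an adjacent interval of length $cu$. This forces $\int r_k^2\ge cu^5$. Hence $|\partial_yr|\le\Lambda N^{9/10}$, and then $|r|\le\Lambda N^{9/5}$. Finally $\Delta r\le C$, which gives $|Dr|\le\Lambda N^{9/10}$.
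\end{proof}

By \eqref{conc}, \eqref{ystar} and convexity, $G$, $m$ and $\Phi$ have $L^p$ norms at most $(pN)^C$ in the bulk. So $\cG^c$ contributes a negligible amount to all the $L^p$ estimates below, in which $p\le\log^2N$. In particular, Lemma \ref{lem-lln} also holds for $\bar r$.

We next record a linear estimate. Fix $x_0$ in the bulk, and let $\sigma_0=\sigma(x_0)$ and $\cL_0=\Delta+\sigma_0\partial_y^2$. Let $H_t=e^{t\cL_0}$ on $\Z\times\R$, and put $R_t=\int_0^tH_s\,ds$. The kernel of $H_t$ is the product of a random walk kernel and a Gaussian. It satisfies the standard bounds
\begin{equation}\label{heat}
|\nabla^jH_t(x)|\le C_jt^{-1-j/2}e^{-c|x|/\sqrt t},\qquad t\ge1 .
\end{equation}
Together with the explicit form for $t\le1$, these give $|\nabla R_{\ell^2}(x)|\le C(1+|x|)^{-1}e^{-c|x|/\ell}$ for $\ell\ge2$. They also show that $D\partial_yR_{\ell^2}$ and $\Delta R_{\ell^2}$ have $L^1$ norms at most $C\log\ell$. Finally, $\sigma_0\partial_y^2R_t=H_t-I-\Delta R_t$.

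Let $2\le\ell\le N/\log^5N$. Suppose that $\cL_0u=\partial_yf$ in the ball $\mathcal B$ of radius $\ell\log^2N$ about $x_0$, and that $u$, $\nabla u$ and $f$ are bounded there by a power of $N$. Cutting off near the boundary of $\mathcal B$ and using $u=H_tu-R_t\cL_0u$, we obtain
\begin{gather}
\nabla u(x_0)=\nabla H_{\ell^2}u(x_0)-\nabla\partial_yR_{\ell^2}f(x_0)+O(N^{-10}),\label{rep}\\
|\nabla H_{\ell^2}u(x_0)|\le\frac C\ell\sup_{\mathcal B}|u|,\qquad
|\nabla\partial_yR_{\ell^2}f(x_0)|\le C\log\ell\,\sup_{\mathcal B}|f| .\label{schauder}
\end{gather}
The same statements hold for random functions, with $\|\cdot\|_p$ in place of $|\cdot|$.

\begin{lem}\label{lem-mod}
On $\cG$, for $x,x'$ in the bulk,
\[
|\nabla r(x)-\nabla r(x')|\le\omega(|x-x'|),\qquad
\omega(h):=\Lambda\bigl((1+h)^{1/2}+hN^{-\eta}\bigr).
\]
The same bound holds for $\bar r$.
\end{lem}

\begin{proof}
By subdivision it suffices to treat distances $h\le N^{1-\eta}$. Let $u=r(\cdot,\cdot+h)-r$ and $\Psi=\Phi-N\log m^0$. Then $\Delta u=\partial_y(\Psi(y+h)-\Psi(y))$. By \eqref{G2} and Lemma \ref{lem-lln},
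\begin{equation}\label{flux}
\Psi(y+h)-\Psi(y)=-\sigma\partial_yu+O\bigl(N^{-\eta}(h+|\partial_yu|)+\Lambda(1+h+|\partial_yu|)^{1/2}\bigr).
\end{equation}
Apply \eqref{rep} and \eqref{schauder} with $\ell=N/\log^5N$. On $\mathcal B$ we have $|\sigma-\sigma_0|\le C/\log^3N$ and $|u|\le hN^{1-\eta}$. Therefore
\[
|\nabla u(x_0)|\le\omega(h)+\tfrac12\sup_{\mathcal B}|\nabla u| .
\]
Iterating $\log^2N$ times moves the point by only $N/\log N$, and gives $|\nabla u|\le\omega(h)$. This is the claim for shifts in $y$.

For an integer shift $h$ in $k$, average over an interval $[y,y+h]$. The average of $\partial_yr_{k+h}-\partial_yr_k$ equals an average over $k'$ of $Dr_{k'}(y+h)-Dr_{k'}(y)$. The average of $Dr_{k+h}-Dr_k$ equals an average over $k'$ of $\Psi_{k'}(y+h)-\Psi_{k'}(y)$. Both are bounded by $\omega(h)$, by the first part and \eqref{flux}. The first part also allows us to remove the averaging.
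\end{proof}

We now linearize \eqref{toda}. Define $e$ by
\[
\Phi=N\log\bar m+\eps(\bar m)+\sigma n+e .
\]
On $\cG$ we have $|e|\le CN^{-\eta}|n|+Z(1+|n|)^{2/3}$, where
\[
Z=\sup\Bigl\{\frac{|\Phi'-N\log m'-\eps_k(\bar m)|}{(1+|m'-\bar m|)^{2/3}}:\ \tfrac12\bar m\le m'\le2\bar m,\ \Phi'\in S_k(m')\Bigr\}.
\]
Since $\bar m$ is deterministic, Doob's inequality on dyadic blocks gives $\|Z\|_p\le Cp$. By H\"older's inequality,
\begin{equation}\label{ebound}
\|e\|_p\le CN^{-\eta}\|n\|_p+Cp\,(1+\|n\|_p)^{2/3}.
\end{equation}
Subtracting from \eqref{toda} its expectation, we obtain
\begin{equation}\label{lin}
\cL_0w=\partial_yf,\qquad f=\eps(\bar m)+e-\E e+(\sigma-\sigma_0)n .
\end{equation}
The function $\eps_k(\bar m_k(y))$ jumps by $-\xi_{k,j}$ where $\bar m_k$ passes through $j$. So $\nabla\partial_yR_{\ell^2}\eps(\bar m)$ is a sum of the independent variables $\xi_{k,j}$, with values of $\nabla R_{\ell^2}$ as coefficients. Suppose that $\bar m$ decreases by at most $d\ge1$ on every unit interval in $\mathcal B$. Then
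\begin{equation}\label{noise}
\|\nabla\partial_yR_{\ell^2}\,\eps(\bar m)(x_0)\|_p\le Cp\,(d\log\ell)^{1/2}.
\end{equation}
By Lemma \ref{lem-mod} we may take $d=\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm-2}]
The first bound is contained in Lemma \ref{lem-lln}. For the second, take $p=\log^2N$ and $\ell=N/\log^5N$. Apply \eqref{rep} and \eqref{schauder} to \eqref{lin}, and use \eqref{conc}, \eqref{ebound} and \eqref{noise}. This gives
\[
\|\nabla w(x_0)\|_p\le\Lambda+\tfrac12\sup_{\mathcal B}\|\nabla w\|_p .
\]
Iterating as before, we find $\|\nabla w\|_p\le\Lambda$ in the bulk. Apply Markov's inequality on a grid of mesh $1$, and Lemma \ref{lem-mod} between the grid points. With probability $1-O(N^{-p'})$ for every $p'$, we obtain
\begin{equation}\label{rigid}
|\nabla w|\le\Lambda\quad\text{throughout }\cR_\delta .\qedhere
\end{equation}
\end{proof}

\section{Asymptotics: fluctuations}\label{sec:asymp}

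The error $e$ is not small pointwise. The next lemma shows that it cancels to leading order against smooth test functions.

Fix $x_0\in\cR_\delta$. Let $\hat m=m^0+\bar m(x_0)-m^0(x_0)$, and let $\hat y_k$ be the inverse function of $\hat m_k$. Define
\[
\Xi(\varphi):=\sum_{k,j}\varphi_k(\hat y_k(j))\,\xi_{k,j}.
\]
This is a sum of independent centered variables. The points $\hat y_k(j)$ have density $2m^0/y$, and $\Var\xi_{k,j}=N^2/j^2$. So for slowly varying $\varphi$ supported in the bulk,
\begin{equation}\label{varXi}
\Var\Xi(\varphi)\sim\langle\varphi^2,\,2N\sigma/y\rangle .
\end{equation}
Let $\ell_0=(\log N)^A$, where $A$ is a large constant. The exponents in $\Lambda$ below do not depend on $A$.

\begin{lem}\label{lem-test}
Let $\ell_0\le\ell\le\delta N/10$. Suppose that $\varphi$ is supported within distance $\ell$ of $x_0$, and that $|\nabla^j\varphi|\le C\ell^{-j}$ for $j\le3$. Then
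\[
\|\Xi(\varphi)+\langle w,\cL\varphi\rangle\|_2\le\Lambda\,(\ell^{1/2}+\ell N^{-\eta}).
\]
\end{lem}

\begin{proof}
Put $g_k(m)=\varphi_k(\hat y_k(m))$. By Theorem \ref{thm-1}, we have the exact identity
\begin{equation}\label{exact}
\sum_{k,j}g_k(j)A_{k,j}=-\langle g(m),\Delta G\rangle .
\end{equation}
Let $\bar u$ be $\bar r$ minus the affine function that makes $\nabla\bar u(x_0)=0$, and set $\nu=\bar m-\hat m=-\partial_y\bar u$. We work on the event where $\cG$ and \eqref{rigid} hold. All the integrands below are then supported within distance $C\ell$ of $x_0$. Write $\omega=\omega(C\ell)$, which is $o(\ell)$. On this set Lemma \ref{lem-mod} and \eqref{rigid} give
\[
|\nabla\bar u|\le\omega,\qquad |\nabla w|+|D\nu|+|\Delta\bar u|+|\Delta w|+|\Delta G|\le\Lambda .
\]

Let $\psi=g'(\hat m)=\partial_y\varphi/\partial_ym^0$. By Taylor's formula,
\[
g(m)=g(\bar m)+\psi n+O(\Lambda\omega\ell^{-2}),\qquad
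g(\bar m)=\varphi+\psi\nu+\varrho,\qquad D\varrho=O(\Lambda\omega\ell^{-2}).
\]
Also $\Delta G=-2N/y+\Delta\bar u+\Delta w$, and $-(2N/y)\psi=\sigma\partial_y\varphi$. Hence
\[
\langle g(m),\Delta G\rangle=\langle g(\bar m),\Delta\E G\rangle+\langle w,\cL\varphi\rangle+\langle\varrho,\Delta w\rangle
+\langle\psi,\,\nu\Delta w+n\Delta\bar u+n\Delta w\rangle+O(\Lambda\omega).
\]
The first term on the right is deterministic. The third equals $-\langle D\varrho,Dw\rangle=O(\Lambda\omega)$.

For the fourth term, summation and integration by parts give
\[
\langle\psi,\,\partial_yu\,\Delta v+\partial_yv\,\Delta u\rangle
=\langle\partial_y\psi,\,Du\,Dv\rangle-\langle D\psi,\,(\partial_yu_{k+1})Dv+(\partial_yv_{k+1})Du\rangle .
\]
Apply this to $(u,v)=(\bar u,w)$ and to $(u,v)=(w,w)$. Since $|\nabla\psi|\le C\ell^{-2}$, the fourth term is also $O(\Lambda\omega)$. The exceptional event contributes a negligible amount in $L^2$. Subtracting expectations in \eqref{exact} completes the proof.
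\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Let $x_0\in\cR_\delta$, and put $X_\delta=\sup_{\cR_\delta}\|\nabla w\|_2$ and $X=X_{\delta/2}$. We know that $X\le\Lambda$. Apply \eqref{rep} to \eqref{lin} with $\ell=\ell_0$:
\begin{equation}\label{split}
\nabla w(x_0)=\nabla H_{\ell_0^2}w(x_0)-\nabla\partial_yR_{\ell_0^2}f(x_0)+O(N^{-10}).
\end{equation}

To bound the second term, we first improve the constant $d$ in \eqref{noise}. Let $u=\bar r(\cdot,\cdot+1)-\bar r$. Since $\E\Phi=N\log\bar m+\E e$, it follows from \eqref{ebound} that, near $x_0$, $\cL_0u=\partial_y\tilde f$ with $|\tilde f|\le C(1+X)^{2/3}$. By Lemma \ref{lem-mod}, $u$ varies by at most $\Lambda\ell_0^{1/2}$ on a ball of radius $\ell_0\log^2N$. So \eqref{rep} and \eqref{schauder}, applied to $u$ minus a constant, give
\[
d\le C\log\ell_0\,(1+X)^{2/3}.
\]
By \eqref{schauder}, \eqref{ebound} and \eqref{noise}, the second term in \eqref{split} then has $L^2$ norm at most $C\log\log N\,(1+X)^{2/3}$.

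For the first term, let $\ell_1=N(\log N)^{-1/4}$. Let $\chi$ be a smooth cutoff at scale $\ell_1$ that equals $1$ near $x_0$, and put
\[
\varphi(x)=\chi(x)\,\nabla\bigl(R_{\ell_1^2}-R_{\ell_0^2}\bigr)(x_0-x).
\]
By \eqref{heat}, $|\nabla^j\varphi|\le C(\ell_0+|x-x_0|)^{-1-j}$. Up to a negligible tail, $\cL_0\varphi$ equals $-\nabla H_{\ell_0^2}(x_0-\cdot)$ plus a function that is $O(\ell_1^{-3})$ and is supported where $\chi$ is. By \eqref{conc},
\[
\|\nabla H_{\ell_0^2}w(x_0)+\langle w,\cL_0\varphi\rangle\|_2\le CN/\ell_1 .
\]
Next,
\[
\|\langle w,(\cL-\cL_0)\varphi\rangle\|_2=\|\langle(\sigma-\sigma_0)\partial_yw,\partial_y\varphi\rangle\|_2\le CX\ell_1/N .
\]
Decompose $\varphi$ into pieces at dyadic scales $\ell$ between $\ell_0$ and $\ell_1$. The piece at scale $\ell$ is $\ell^{-1}$ times a function as in Lemma \ref{lem-test}. Hence
\[
\|\Xi(\varphi)+\langle w,\cL\varphi\rangle\|_2\le\Lambda(\ell_0^{-1/2}+N^{-\eta})=o(1).
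\]
Collecting these estimates, we have
\begin{equation}\label{final}
\|\nabla w(x_0)-\Xi(\varphi)\|_2\le C\log\log N\,(1+X)^{2/3}+C(\log N)^{1/4}+CX(\log N)^{-1/4}.
\end{equation}

By \eqref{varXi}, $\|\Xi(\varphi)\|_2\le C\sqrt{\log N}$. Thus \eqref{final} bounds $X_\delta$ in terms of $X_{\delta/2}$. Starting from $X\le\Lambda$, a bounded number of iterations gives $X_\delta\le C\sqrt{\log N}$ for every $\delta$. The right hand side of \eqref{final} is then $o(\sqrt{\log N})$.

Take $x_0=(k-1,\tau N)$ and the component $D$ of $\nabla$, so that $Dw(x_0)=\lambda_k-\E\lambda_k$. By Plancherel's theorem,
\[
\langle\varphi,\varphi\rangle=\frac1{4\pi^2}\int_{1/\ell_1<|q|<1/\ell_0}\frac{q_1^2\,dq}{(q_1^2+\sigma_0q_2^2)^2}+O(1)
\sim\frac{\log N}{4\pi\sqrt{\sigma_0}} .
\]
Since $\sigma_0\to\tau^2/(\kappa(1-\kappa))$, formula \eqref{varXi} gives
\[
\Var\Xi(\varphi)\sim\frac{2\sigma_0}{\tau}\cdot\frac{\log N}{4\pi\sqrt{\sigma_0}}\sim\frac{\log N}{2\pi\sqrt{\kappa(1-\kappa)}} .
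\]
As $\sup|\varphi|\le C/\ell_0$, Lindeberg's theorem applies to $\Xi(\varphi)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Let $W_N(\kappa,\tau)=w(\kappa N,\tau N)/N$, interpolated linearly in $k$. Write
\[
a=\kappa(1-\kappa),\qquad \cL_\infty=\partial_\kappa^2+a^{-1}\partial_\tau\tau^2\partial_\tau .
\]
By \eqref{conc}, $\|W_N\|_2\le C\sqrt a$. Let $\Psi$ be smooth and compactly supported in $(0,1)\times(0,\infty)$. Apply Lemma \ref{lem-test} to finitely many pieces of $\Psi(k/N,y/N)$, and then use \eqref{varXi} and Lindeberg's theorem. We obtain
\begin{equation}\label{weak}
-\iint W_N\,\cL_\infty\Psi\,d\kappa\,d\tau\ \longrightarrow\ N\Bigl(0,\iint\frac{2\tau}a\Psi^2\,d\kappa\,d\tau\Bigr).
\end{equation}
By linearity the convergence is joint in $\Psi$.

The polynomials $h_n(\kappa)=\sqrt{n(n+1)(2n+1)}\int_0^\kappa P_n(2s-1)\,ds$ vanish at $0$ and $1$. They are orthonormal in $L^2(d\kappa/a)$ and satisfy $-ah_n''=n(n+1)h_n$. The Green's function of $n(n+1)-\partial_\tau\tau^2\partial_\tau$ is
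\[
\Gamma_n(\tau,\tau')=\frac1{2n+1}\cdot\frac{\min(\tau,\tau')^n}{\max(\tau,\tau')^{n+1}} .
\]
For $f\in C_c^\infty(0,\infty)$, the function $\Psi=h_n\cdot\Gamma_nf$ satisfies $-\cL_\infty\Psi=h_nf/a$. Cut $\Psi$ off smoothly where $a<\eps$, $\tau<\eps$ or $\tau>1/\eps$. This changes $\cL_\infty\Psi$ by $O(\sqrt\eps)$ in $L^1(\sqrt a\,d\kappa\,d\tau)$, and it changes the variance in \eqref{weak} by $o(1)$. So \eqref{weak} holds for this $\Psi$. A direct integration gives
\[
\int_0^\infty\Gamma_n(\tau,s)\Gamma_n(\tau',s)\,2s\,ds=\frac{(n+1)t^n-nt^{n+1}}{n(n+1)(2n+1)},
\]
with $t$ as in the theorem. This is the covariance of the coefficient of $h_n$ in $W$. The functions $h_n/a$ span all polynomials. By density, $\iint W_N\phi\to\iint W\phi$ in distribution, jointly for all continuous compactly supported $\phi$.

It remains to pass to point values. Take $\ell=\eps N$, a cutoff $\chi$ at scale $\ell$ around $x_0$, and
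\[
\varphi=\chi\cdot(R_{\ell^2}-R_{\ell_0^2})(x_0-\cdot).
\]
Up to a negligible tail, $\cL_0\varphi=\phi_N-H_{\ell_0^2}(x_0-\cdot)$. Here $\phi_N$ is supported within $C\ell$ of $x_0$, has total mass $1+o(1)$, and satisfies $|\nabla^j\phi_N|\le C\ell^{-2-j}$ for $j=0,1$. We have the following four estimates.
\begin{itemize}
\item By \eqref{rigid}, $\|H_{\ell_0^2}w(x_0)-w(x_0)\|_2=o(N)$.
\item Since $|(\cL-\cL_0)\varphi|\le CN^{-1}(\ell_0+|x-x_0|)^{-1}$, \eqref{conc} gives $\|\langle w,(\cL-\cL_0)\varphi\rangle\|_2\le C\ell$.
\item By Lemma \ref{lem-test} on dyadic scales, $\|\langle w,\cL\varphi\rangle+\Xi(\varphi)\|_2=o(N)$.
\item By \eqref{varXi}, $\|\Xi(\varphi)\|_2\le C\ell$.
\end{itemize}
Therefore $\|w(x_0)-\langle w,\phi_N\rangle\|_2\le C\eps N+o(N)$. After rescaling, the $\phi_N$ converge uniformly along subsequences, to a function of mass $1$ with bounded $L^1$ norm and support of diameter $O(\eps)$. Since $W$ is continuous in $L^2$, letting $N\to\infty$ and then $\eps\to0$ proves the theorem.
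\end{proof}

We close with some informal remarks on the origin of the formulae. Translation of the loop $b$ is generated by the Hamiltonian $\frac12\int|\partial_tb|^2$, and it turns the angle $\alpha_{k,j}$ exactly $j$ times. So this Hamiltonian should equal $\sum jI_{k,j}$, and Wiener measure should be the product measure $e^{-\sum jI_{k,j}}\prod dI\,d\alpha$. The sum diverges, and Sections \ref{sec:RHP} and \ref{sec:law} verify the prediction one variable at a time. Once the areas are independent, \eqref{toda} is a two-dimensional elliptic equation forced by white noise. The gradient of its solution has logarithmic variance, and the coefficient is a ratio of noise to stiffness. No symmetry fixes this ratio, which explains why $\beta$ varies.

Our results concern the Brownian model on the torus. We do not identify the local point process of the rows, and we prove nothing here about permutations or about general weights in a square. Theorem \ref{thm-3} does show that a GUE law for bulk rows in those problems cannot follow from the local structure of the optimization problem alone.

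\section*{Appendix}

Here we prove Lemma \ref{lem-spec}.

(i) On the ray $-z_k(\R)$, the generator induced by $U$ on $\wedge^k\R^N$ is nonnegative. This is because moving an element from $N$ to $1$ produces the sign $(-1)^{k-1}$. Hence $\wedge^kM\ge I+\min(1,|z|)\mathsf J$, and this inequality passes to limits. By the Perron--Frobenius theorem, $w_1\cdots w_k>0$ and $|w_k|>|w_{k+1}|$ on this ray.

For non-real $z$ we use the following theorem of Kenyon, Okounkov and Sheffield \cite{KOS}; see also \cite[Theorem 1]{KO}. \emph{The spectral curve of a periodic planar bipartite dimer model with positive weights is a Harnack curve. In particular, the map $(z,w)\mapsto(\log|z|,\log|w|)$ is at most two-to-one on it, and its only possible singularities in $(\mathbb C^*)^2$ are isolated real nodes.}

Every $M\in\cM_L$ is a locally uniform limit of products $M_n=\prod_l(I+U(l/n,z)/n)$, where $U$ may depend on $n$. Up to the signs of $z$ and $w$, $\det(w-M_n(z))$ is the characteristic polynomial of a honeycomb dimer model. For non-real $z$, two distinct eigenvalues of $M_n(z)$ cannot have the same modulus, since together with their conjugates they would give four points with the same image. Nor can two eigenvalues coincide. Such coincidences are isolated, and near one of them the maximum principle would produce distinct eigenvalues of equal modulus.

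So for $M_n$ the function $\log|w_k/w_{k+1}|$ is positive and harmonic in each open half plane. For $M$ it is therefore nonnegative and harmonic there. It is positive near the ray $-z_k(\R)$, and hence throughout both half planes.

(ii) Let $\mathcal U_k=\log|w_1\cdots w_k|$. It is nonnegative, and it is subharmonic, being the logarithm of the spectral radius of $\wedge^kM$. So $u_k$ is convex. By (i), $\log(w_1\cdots w_k)$ has a holomorphic branch off the closed ray $z_k(\R)\cup\{0\}$, real on the opposite ray. It has continuous boundary values on $z_k(\R)$. By the Cauchy--Riemann equations, $\pm\pi u_k'(s)$ is the imaginary part of the boundary value at $z_k(s)$. Thus $u_k$ is $C^1$, and $\rho_k$ is jointly continuous by convexity.

On $z_k(\R)$, part (i) applies to $k\pm1$. So the pair $w_k,w_{k+1}$ is separated from the other eigenvalues, and $w_1\cdots w_{k-1}>0$. The boundary value of $w_k$ therefore has argument $\pm\pi\rho_k$. This gives the statement on reality. It also shows that $\rho_k$ is locally constant and integer where $g_k>0$.

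Conversely, suppose that $\rho_k$ is constant on an open interval. Then $\mathcal U_k$ is harmonic in the corresponding annulus. So $2\mathcal U_k-\mathcal U_{k-1}-\mathcal U_{k+1}$ is harmonic near that part of the ray. It is nonnegative and not identically zero, hence $g_k>0$ on the interval.

Since $M(0)$ is unipotent, $u_k$ and $\rho_k$ tend to $0$ as $s\to-\infty$. Up to sign, the coefficient of $z^j$ in $\tr\wedge^kM$ is the integral, over closed families with $j$ windings, of $\exp\sum_{\rm jumps}(b_{i-1}-b_i)$. The measure on these families is invariant under time translation, and each family jumps onto every line exactly $j$ times. So the exponent has mean zero. By Jensen's inequality, the modulus of the coefficient is at least its value at $b=0$, which is positive. This bound passes to limits. Hence $\mathcal U_k$ grows faster than any multiple of $s$ along $-z_k(\R)$. As $\mathcal U_k$ is nonnegative and subharmonic, the same is true of $u_k$, and so $\rho_k\to\infty$.

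(iii) At $z_k(s)$, let $\mathbf v$ be the right Perron vector of $\wedge^{k+1}M$, and let $\mathbf v^*$ be the left Perron vector of $\wedge^{k-1}M$. Both have positive entries. The contraction of $\mathbf v$ with $\mathbf v^*$ is a nonzero multiple of the $2$-vector of $E_k(s)$. Up to a sign independent of $i$, its $(i,i+1)$ coordinate is
\[
\sum_{|J|=k-1,\ i,i+1\notin J}\mathbf v_{J\cup\{i,i+1\}}\,\mathbf v^*_J>0 .
\]
This completes the proof of the lemma.

\begin{thebibliography}{CLPS}
\bibitem[ACS]{ACS} A. Aggarwal, I. Corwin and D. Schmid, Periodic directed landscape, arXiv:2607.18104.
\bibitem[AST]{AST} L. Ambrosio, F. Stra and D. Trevisan, A PDE approach to a 2-dimensional matching problem, Probab. Theory Related Fields 173 (2019).
\bibitem[Ba]{Ba} Yu. Baryshnikov, GUEs and queues, Probab. Theory Related Fields 119 (2001).
\bibitem[BDJ1]{BDJ1} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, J. Amer. Math. Soc. 12 (1999).
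\bibitem[BDJ2]{BDJ2} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the second row of a Young diagram under Plancherel measure, Geom. Funct. Anal. 10 (2000).
\bibitem[BJ]{BJ} P. Bougerol and T. Jeulin, Paths in Weyl chambers and random matrices, Probab. Theory Related Fields 124 (2002).
\bibitem[BL]{BL} G. Barraquand and P. Le Doussal, A stationary model of non-intersecting directed polymers, arXiv:2205.08023.
\bibitem[BMP]{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022).
\bibitem[BOO]{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, J. Amer. Math. Soc. 13 (2000).
\bibitem[BS]{BS} L. Bogachev and Z. Su, Gaussian fluctuations of Young diagrams under the Plancherel measure, Proc. R. Soc. A 463 (2007).
\bibitem[CGS]{CGS} I. Corwin, Y. Gu and E. Sorensen, Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.
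\bibitem[CLPS]{CLPS} S. Caracciolo, C. Lucibello, G. Parisi and G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, Phys. Rev. E 90 (2014).
\bibitem[DL]{DL} A. De Luca and P. Le Doussal, Free energy distribution for two non-crossing directed polymers on the cylinder, arXiv:2611.23981.
\bibitem[FM]{FM} H. Flaschka and D. McLaughlin, Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions, Progr. Theoret. Phys. 55 (1976).
\bibitem[GHO]{GHO} M. Goldman, M. Huesmann and F. Otto, Quantitative linearization results for the Monge--Amp\`ere equation, Comm. Pure Appl. Math. 74 (2021).
\bibitem[GK]{GK} A. Goncharov and R. Kenyon, Dimers and cluster integrable systems, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[Gr]{Gr} C. Greene, An extension of Schensted's theorem, Adv. Math. 14 (1974).
\bibitem[Gu]{Gu} J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005).
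\bibitem[GuK]{GuK} Y. Gu and T. Komorowski, KPZ on torus: Gaussian fluctuations, arXiv:2104.13540.
\bibitem[GV]{GV} G. Gallavotti and E. Verboven, On the classical KMS boundary condition, Nuovo Cimento B 28 (1975).
\bibitem[ILP]{ILP} R. Inoue, T. Lam and P. Pylyavskyy, Toric networks, geometric $R$-matrices and generalized discrete Toda lattices, arXiv:1504.03448.
\bibitem[IMS]{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials, arXiv:2106.11922.
\bibitem[IO]{IO} V. Ivanov and G. Olshanski, Kerov's central limit theorem for the Plancherel measure on Young diagrams, arXiv:math/0304010.
\bibitem[Jo1]{Jo1} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998).
\bibitem[Jo2]{Jo2} K. Johansson, Discrete orthogonal polynomial ensembles and the Plancherel measure, Ann. of Math. 153 (2001).
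\bibitem[KO]{KO} R. Kenyon and A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. 131 (2006).
\bibitem[KOS]{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006).
\bibitem[LS]{LS} B. Landon and P. Sosoe, Applications of mesoscopic CLTs in random matrix theory, arXiv:1811.05915.
\bibitem[MS]{MS} J. Mallet-Paret and H. Smith, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems, J. Dynam. Differential Equations 2 (1990).
\bibitem[MV]{MV} H. McKean and K. Vaninsky, Cubic Schr\"odinger: the petit canonical ensemble in action-angle variables, Comm. Pure Appl. Math. 50 (1997).
\bibitem[Ok]{Ok} A. Okounkov, Random matrices and random permutations, Internat. Math. Res. Notices (2000).
\bibitem[OY]{OY} N. O'Connell and M. Yor, A representation for non-colliding random walks, Electron. Comm. Probab. 7 (2002).
\bibitem[RS]{RS} A. Reyman and M. Semenov-Tian-Shansky, Reduction of Hamiltonian systems, affine Lie algebras and Lax equations, Invent. Math. 54 (1979).
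\end{thebibliography}

\end{document}
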